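\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\ord}{\operatorname{ord}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A universal Diophantine system with 58 operations]
{A universal Diophantine system with\\ 58 arithmetic operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1982 Jones showed that membership in any recursively enumerable set can be certified by 100 additions and multiplications of integers. For the set of primes, Jones, Sato, Wada and Wiens had obtained the bound 87. In this paper we lower both numbers to 58. We exhibit a system of Diophantine equations, checked by 25 additions and 33 multiplications, which defines any prescribed recursively enumerable set once five constants are suitably chosen. Consequently, solvability in positive integers is undecidable for systems with 55 operations, and also for single polynomial equations with at most 60 monomials.
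\end{abstract}
\maketitle

\section{Introduction}

Hilbert's Tenth Problem was answered in the negative by Matiyasevich \cite{M70}, who completed the work of Davis, Putnam and Robinson \cite{DPR}. What they proved is that every r.e.\ (recursively enumerable) subset $\mathcal A$ of $\N=\{0,1,2,\ldots\}$ consists of those values of a parameter $x$ for which some fixed system of polynomial equations is solvable in positive integers. A solution of the system is thus a certificate for $x\in\mathcal A$, and the number of arithmetic operations needed to check it does not depend on $x$. How small can this number be?

To make the question precise, call an equation \emph{elementary} if it has one of the forms
$$\alpha+\beta=\gamma,\qquad \alpha\cdot\beta=\gamma,$$
where each of $\alpha,\beta,\gamma$ is the parameter $x$, an unknown, or a fixed positive integer. We say that a system has $n$ \emph{operations} if it becomes a list of $n$ elementary equations when its intermediate results are given names. In particular, a product which occurs several times is counted once, multiplication by a constant is counted, and comparing two numbers costs nothing.

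In 1976 Jones, Sato, Wada and Wiens \cite{JSWW} found that 87 operations suffice for the set of primes. Six years later Jones treated all r.e.\ sets at once.

\medskip
\noindent{\bf Jones' Theorem} (See \cite{J82}). {\it Membership in any r.e.\ set can be certified by $100$ arithmetic operations. In particular, this applies to the theorems of any axiomatizable theory.}
\medskip

This is still the figure quoted in recent work (see, e.g., \cite[Section 5.2]{B26}). We also recall an unrefereed online project \cite{Re} in which the count was lowered to about 75. We were unable to consult it while writing, so our references to it are from memory.

Now we describe our system. It involves the parameter $x$ and five constants $\kappa_1,\ldots,\kappa_5$. All other letters are unknowns ranging over the positive integers.
\begin{gather}
p=x+a,\quad C=x+bp,\quad P=\kappa_1p+\kappa_2,\quad q=Pl=\kappa_3J+1,\label{1.1}\\
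(\kappa_4+P)C+G=\kappa_3J,\quad \kappa_5J+Y=qG,\quad r=\kappa_3J(qY+C),\label{1.2}\\
N=r^2,\quad W=qw,\quad t=NWv,\label{1.3}\\
z=y+e,\quad e^2=tzy+1,\quad y=r+kt,\label{1.4}\\
t+t=M+1,\quad z+e=W+gM,\label{1.5}\\
m=q^3s,\quad m+m'=n+n'=tz,\quad mm'+n=t\cdot tzy,\label{1.6}\\
c+c'=e,\quad e+e'=c^2,\quad R=ic^2,\quad R^2+8=8f^2,\label{1.7}\\
d^2=R^2U(U+d)+1,\quad U=N+jc,\quad U+c=of.\label{1.8}
\end{gather}
The products $\kappa_3J$, $tz$, $tzy$, $c^2$ and $R^2$ are computed only once, so the operations are distributed as follows.
$$\begin{array}{l|cccccccc|c}
\text{line}&\eqref{1.1}&\eqref{1.2}&\eqref{1.3}&\eqref{1.4}&\eqref{1.5}&\eqref{1.6}&\eqref{1.7}&\eqref{1.8}&\text{total}\\ \hline
\text{additions}&4&4&0&3&4&3&3&4&25\\
\text{multiplications}&4&5&4&4&1&5&5&5&33
\end{array}$$

\begin{theorem}\label{Th1.1}
Let $\mathcal A\subseteq\N$ be an r.e.\ set. From a program recognizing $\mathcal A$ one can compute positive integers $\kappa_1,\ldots,\kappa_5$ such that for every $x\in\N$ we have
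$$x\in\mathcal A\iff \text{\eqref{1.1}--\eqref{1.8} has a solution in positive integers}.$$
Thus $\mathcal A$ is defined by a system with $58$ operations.
\end{theorem}

Note that $x$ enters the system as it stands, with no preliminary encoding. Theorem \ref{Th1.1} has the following consequences.

\begin{corollary}\label{Cor1.2}
{\rm (i)} The primality of any prime can be certified by $58$ additions and multiplications of positive integers. So can the provability of any theorem of an axiomatizable theory.

{\rm (ii)} No algorithm decides whether a system of $55$ elementary equations is solvable in positive integers.
\end{corollary}

\begin{corollary}\label{Cor1.3}
Let $\mathcal A$ be an r.e.\ set of positive integers. Then there is a polynomial $F(x,z_1,\ldots,z_\nu)$, with integer coefficients and at most $60$ monomials, such that a positive integer $x$ lies in $\mathcal A$ if and only if $F(x,z_1,\ldots,z_\nu)=0$ is solvable in positive integers. Hence solvability in positive integers is undecidable for single equations with at most $60$ monomials.
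\end{corollary}

\begin{remark}
We do not determine the least possible number of operations, and we have no reason to think that it is 58. As in \cite{J82}, the count ignores the sizes of the constants and of the solutions, which are enormous.
\end{remark}

The outline of our proof goes back to Matiyasevich and Robinson \cite{MR} and Jones \cite{J82} (see also Sun \cite{S21}). A large amount of data is stored in the digits of one number, Kummer's theorem turns conditions on these digits into one divisibility, and Lucas sequences express that divisibility. The coding of a whole computation by masked digits is due to Jones and Matiyasevich \cite{JM}. We owe three economies to our recollection of \cite{Re}:
\begin{itemize}
\item testing all local rules of a computation, in a fixed radix, by one multiplication;
\item balancing two masks so that the required divisor is $q^3$;
\item taking the square $R^2$ as the parameter of the last Pell equation.
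\end{itemize}

Our further savings have three sources. First, the input $x$ is not converted into a position on the tape by an exponentiation. We read it as a residue of the code $C$, after arranging that everything else in the computation cancels modulo $p$. Secondly, instead of approximating a binomial coefficient by a quotient of two Lucas sequences, we obtain a Catalan number from two consecutive terms of a single sequence. Thirdly, one comparison with a sequence of \emph{constant} parameter both fixes the index of these terms and forces $t$ to be exponentially large.

Section 2 contains lemmas on binary digits and on computations. Section 3 treats \eqref{1.1}--\eqref{1.2}, and Section 4 treats \eqref{1.3}--\eqref{1.8}. The results stated above are proved in Section 5.

For $n\in\N$ we write $\sigma(n)$ for the sum of the binary digits of $n$, and $\Cat_n=\binom{2n}{n}/(n+1)$ for the $n$th Catalan number. For $a,b\in\N$, the notation $a\perp b$ means that there is no place at which both $a$ and $b$ have the binary digit 1. Letters introduced inside a lemma are local to it.

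\section{Some lemmas on binary digits and tables}

Our first lemma is classical.

\begin{lemma}\label{Lem2.1}
{\rm (i)} For $a,b\in\N$ we have $\sigma(a+b)\le\sigma(a)+\sigma(b)$, with equality if and only if $a\perp b$.

{\rm (ii)} For $r\in\N$ we have $\ord_2(\Cat_r)=\sigma(r+1)-1$.
\end{lemma}

\begin{proof}
Each carry lowers the digit sum by one, which gives (i). For (ii), apply Legendre's formula $\ord_2(n!)=n-\sigma(n)$ to $\Cat_r=(2r)!/(r!\,(r+1)!)$.
\end{proof}

\begin{lemma}\label{Lem2.2}
Let $q>1$ be a power of two, let $S,T,\mu\in\{0,\ldots,q-1\}$, and put
$$r=(q-1)\bigl(q^3-q^2T+q(\mu+1)+S+1\bigr).$$
Then
$$q^3\mid\Cat_r\iff S\text{ is odd},\ \ S\perp(q-1-\mu)\ \text{ and }\ T\perp\mu.$$
When these conditions hold, $r$ is even.
\end{lemma}

\begin{proof}
Write $q=2^n$. For $0\le a<q$ set $\bar a=q-1-a$, so that $\sigma(\bar a)=n-\sigma(a)$. Expanding, we find
$$r=\bar S+q(\bar\mu+S)+q^2(T+\mu)+q^3\bar T.$$
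By Lemma \ref{Lem2.1}(i),
$$\sigma(r)\le\sigma(\bar S)+\sigma(\bar\mu+S)+\sigma(T+\mu)+\sigma(\bar T)\le3n.$$
The second inequality is an equality exactly when $S\perp\bar\mu$ and $T\perp\mu$. In that case $\bar\mu+S$ and $T+\mu$ are smaller than $q$, and the first inequality is an equality too.

Next, $\sigma(r+1)\le\sigma(r)+1$, with equality exactly when $r$ is even, that is, when $S$ is odd. By Lemma \ref{Lem2.1}(ii), $q^3$ divides $\Cat_r$ if and only if $\sigma(r+1)\ge3n+1$. The lemma follows.
\end{proof}

\begin{remark}
Lemma \ref{Lem2.2} adapts the digit-sum argument of \cite[Lemma 2.16]{J82} and \cite[Lemma 2.2]{S21}. It tests two numbers against complementary masks, so only one mask has to be computed.
\end{remark}

Let $\Sigma$ be a finite alphabet, and let $\Sigma_0=\Sigma\cup\{\square\}$, where $\square$ is a new symbol. Let $\mathcal H,\mathcal V\subseteq\Sigma_0^2$ be relations containing $(\square,\square)$. For an integer $h\ge1$, an \emph{$h$-table of length $n\ge1$} is a sequence $(\omega_k)_{k\in\Z}$ in $\Sigma_0$ such that $\omega_k\ne\square$ exactly for $0\le k<n$, and
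$$(\omega_{k-1},\omega_k)\in\mathcal H\quad\text{and}\quad(\omega_{k-h},\omega_k)\in\mathcal V\qquad\text{for all }k\in\Z.$$
Its \emph{columns} are the residue classes of $k$ modulo $h$.

\begin{lemma}\label{Lem2.4}
For any r.e.\ set $\mathcal A\subseteq\N$ one can construct $\Sigma,\mathcal H,\mathcal V$, an injection $\lambda:\Sigma_0\to\{0,1\}^L$ and a map $\theta:\Sigma_0\to\{0,1,2\}$, both vanishing at $\square$, with the following properties.

{\rm (i)} For $\omega\in\Sigma$, we have $\theta(\omega)=2$ if and only if $(\square,\omega)\in\mathcal H$. In any table, $\theta(\omega_k)=2$ if and only if $k=0$.

{\rm (ii)} The length of an $h$-table is a multiple of $h$, and the vectors $\lambda(\omega_k)$ have the same sum over every column.

{\rm (iii)} Each $h$-table has a \emph{value} $x\in\mathcal A$ with $x<h$, such that the sum of the numbers $\theta(\omega_k)$ is $x+2$ over column $0$ and is $2$ over every other column.

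{\rm (iv)} Every $x\in\mathcal A$ is the value of some table.
\end{lemma}

\begin{proof}
We use a nondeterministic Turing machine with cells $0,1,2,\ldots$, each instruction of which moves the head by one cell. It has three distinct special states $s_0,s_1,s_2$, and starts in state $s_0$ on cell 0 of an empty tape. It first repeats the following routine as many times as it chooses, possibly never: write a stroke on the first empty cell to the right of cell 0, return to cell 0, and pass once through $s_1$ there. Then, without using $s_1$ again, it runs a recognizer for $\mathcal A$ on the strokes, and accepts by entering $s_2$.

Thus there is an accepting run in which $s_1$ occurs exactly $x$ times if and only if $x\in\mathcal A$. Such a run visits cell $x$.

We write down runs in the usual way, except that each configuration is written twice. The \emph{content} of a cell is its symbol, together with the state if the cell is scanned. A letter of $\Sigma$ is a tuple
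$$\omega=(\gamma_-,\gamma,\gamma_+,I,\iota,\epsilon).$$
Here $\gamma$ is a content, each of $\gamma_\pm$ is a content or a border sign $\#$, $I$ is an instruction or the word ``stop'', and $\iota,\epsilon\in\{0,1\}$. We impose two restrictions.
\begin{itemize}
\item If $\gamma$ carries a state, then either this state is $s_2$ and $I$ is ``stop'', or $I$ is an instruction which applies to $\gamma$ and does not move towards a border sign.
\item If $\iota=1$, then the symbol of $\gamma$ is empty, and $\gamma$ carries the state $s_0$ if $\gamma_-=\#$ and no state otherwise.
\end{itemize}
Let $\bar\omega$ denote $\omega$ with $\epsilon$ changed.

Besides $(\square,\square)$, the relation $\mathcal H$ contains the following pairs:
\begin{itemize}
\item $(\omega,\omega')$, if $\gamma=\gamma'_-$, $\gamma_+=\gamma'$ and $(I,\iota,\epsilon)=(I',\iota',\epsilon')$;
\item $(\omega,\omega')$, if $\gamma_+=\gamma'_-=\#$ and $\epsilon\ne\epsilon'$;
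\item $(\omega,\square)$, if $\gamma_+=\#$;
\item $(\square,\omega)$, if $(\gamma_-,\iota,\epsilon)=(\#,1,0)$.
\end{itemize}
Besides $(\square,\square)$, the relation $\mathcal V$ contains the following pairs:
\begin{itemize}
\item $(\square,\omega)$, if $(\iota,\epsilon)=(1,0)$;
\item $(\omega,\bar\omega)$, if $\epsilon=0$;
\item $(\omega,\square)$, if $\epsilon=1$ and $I$ is ``stop'';
\item $(\omega,\omega')$, if $\epsilon=1$, $I$ is an instruction, $\iota'=\epsilon'=0$, the two letters have border signs in the same places, and $\gamma'$ is the content which $I$ gives to a cell with content $\gamma$ and neighbours $\gamma_-,\gamma_+$.
\end{itemize}

Consider an $h$-table of length $n$. The relation $\mathcal V$ shows that $n\ge2h$, that $\omega_k$ has $\epsilon\equiv\lfloor k/h\rfloor\pmod 2$ for $0\le k<n$, and that $\iota=1$ exactly for $0\le k<2h$. By $\mathcal H$, for $0<k<n$ there is a border between $\omega_{k-1}$ and $\omega_k$ if and only if $h\mid k$. The last letter has a right border, hence so does $\omega_{n-1-h}$, and therefore $h\mid n$.

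So the table splits into rows of length $h$. Within a row, $I$ is constant and the neighbours are recorded correctly. Rows $2i$ and $2i+1$ differ only in $\epsilon$, and the last row has $\epsilon=1$ and carries ``stop''. By induction, rows $0,2,4,\ldots$ are the successive configurations of an accepting run within the cells $0,\ldots,h-1$. Conversely, any such run gives an $h$-table. Let the value of the table be the number of occurrences of $s_1$ in the run. It lies in $\mathcal A$ and is smaller than $h$, and (iv) holds.

Give the letters $\omega$ with $\epsilon=0$ distinct binary words $\pi(\omega)$ of one length, each beginning with 0. Let $\pi(\bar\omega)$ be the bitwise complement of $\pi(\omega)$, and put $\lambda(\omega)=(1,\pi(\omega))$ for all $\omega\in\Sigma$. Then $\lambda(\omega)+\lambda(\bar\omega)=(2,1,\ldots,1)$, which gives (ii).

Finally we define $\theta$. Suppose first that $\iota=1$. Put $\theta(\omega)=2-2\epsilon$ if $\gamma_-=\#$, and $\theta(\omega)=1$ otherwise. Suppose next that $\iota=0$. Put $\theta(\omega)=1$ if $\epsilon=0$ and $\gamma$ carries $s_1$, and $\theta(\omega)=0$ otherwise. Then (i) and (iii) hold.
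\end{proof}

\section{An auxiliary theorem on coding}

The purpose of this section is to reduce membership in an r.e.\ set, by means of the 17 operations in \eqref{1.1}--\eqref{1.2}, to a condition on $q$ and $r$.

\begin{theorem}\label{Th3.1}
For any r.e.\ set $\mathcal A\subseteq\N$ one can compute positive integers $\kappa_1,\ldots,\kappa_5$ such that the following hold for all $x\in\N$.

{\rm (i)} Every solution of \eqref{1.1}--\eqref{1.2} has $r\ge q\ge128$.

{\rm (ii)} We have $x\in\mathcal A$ if and only if \eqref{1.1}--\eqref{1.2} has a solution in which $q$ is a power of two and $q^3\mid\Cat_r$. In any such solution $r$ is even.
\end{theorem}

\begin{proof}
We keep the notation of Lemma \ref{Lem2.4}.

\smallskip
\emph{Step 1. Describing tables by linear conditions.}
A \emph{record} is a vector $(\vartheta,\xi,\xi',\xi'',\nu)$ with $\vartheta\in\{0,1,2\}$, $\xi,\xi',\xi''\in\{0,1\}^L$ and $\nu\in\{0,1\}$. We number its coordinates $0,\ldots,3L+1$ in this order.

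Consider sequences of records indexed by $k\in\Z$, which vanish for $k<0$ and for large $k$, and in which $\vartheta_k=2$ exactly for $k=0$. An $h$-table gives such a sequence:
\begin{equation}\label{3.1}
\vartheta_k=\theta(\omega_k),\quad \xi_k=\lambda(\omega_k),\quad \xi'_k=\lambda(\omega_{k-1}),\quad \xi''_k=\lambda(\omega_{k-h}),
\end{equation}
with $\nu_k=1$ if and only if the vector $\Xi_k=(\xi_k,\xi'_k,\xi''_k)$ is nonzero.

Call $Q\in\{0,1\}^{3L}$ \emph{legal} if $Q=(\lambda(\omega),\lambda(\omega'),\lambda(\omega''))\ne0$ with $(\omega',\omega)\in\mathcal H$ and $(\omega'',\omega)\in\mathcal V$. In this case put $\theta_Q=\theta(\omega)$. For any $Q\in\{0,1\}^{3L}$ let
$$\Delta_{Q,k}=\sum_{i:\,Q_i=1}(\nu_k-\Xi_{k,i})+\sum_{i:\,Q_i=0}\Xi_{k,i}.$$
We claim that a sequence of records of the above kind comes from an $h$-table if and only if, for all $k$,
\begin{equation}\label{3.2}
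\xi''_k=\xi_{k-h}
\end{equation}
and
\begin{equation}\label{3.3}
\begin{gathered}
\xi'_k=\xi_{k-1},\qquad \vartheta_k\le2\nu_k,\qquad \Xi_{k,i}\le\nu_k\quad(1\le i\le3L),\\
\Delta_{Q,k}\ge\nu_k\quad(Q\text{ not legal}),\qquad
|\vartheta_k-\theta_Q\nu_k|\le2\Delta_{Q,k}\quad(Q\text{ legal}).
\end{gathered}
\end{equation}

Indeed, if $\nu_k=0$, then the inequalities say that the $k$th record vanishes. If $\nu_k=1$, then $\Delta_{Q,k}$ is the Hamming distance from $Q$ to $\Xi_k$, and they say that $\Xi_k$ is legal and $\vartheta_k=\theta_{\Xi_k}$. So the conditions are necessary.

Conversely, they give \eqref{3.1} for a sequence $(\omega_k)$ which respects $\mathcal H$ and $\mathcal V$. We have $\omega_0\ne\square$ since $\vartheta_0=2$. If $\omega_{k-1}=\square\ne\omega_k$, then $\vartheta_k=2$ by Lemma \ref{Lem2.4}(i), and hence $k=0$. Thus $(\omega_k)$ is an $h$-table, and the claim is proved.

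Observe that \eqref{3.3} can be written as a finite list of inequalities $\varphi\ge0$, where each $\varphi$ is a homogeneous linear form in the $k$th and $(k-1)$st records. The coefficients are integers independent of $k$ and $h$. Let $Z$ be the length of this list.

\smallskip
\emph{Step 2. Choice of the constants.}
Put $I=3L+Z+3$, $D=2^{I+4}$ and $e_i=2^{i+2}-4$ for $0\le i\le I$. Let
$$\Lambda=\{e_0,\ldots,e_I\}\cup\{e_1+1,\ldots,e_L+1\}.$$
We call the elements of $\Lambda$ \emph{places}, and say that the places $e_i$ and $e_i+1$ have \emph{index} $i$. The differences $e_i-e_{i'}$ with $i\ne i'$ are distinct nonzero multiples of 4, of absolute value less than $D/4$. This gives the following property.

\smallskip
$(*)$ Let $\tau,\alpha\in\Lambda$ have different indices, not both in $\{1,\ldots,L\}$. If $\tau',\alpha'\in\Lambda$ and $\tau'-\alpha'\equiv\tau-\alpha\pmod D$, then $\tau'=\tau$ and $\alpha'=\alpha$.
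\smallskip

A \emph{block} is a vector in $\{0,1,2\}^\Lambda$. We store a record in a block by putting its $i$th coordinate at the place $e_i$, for $0\le i\le3L+1$. The other places are called \emph{spare}.

Denote the forms of Step 1 by $\varphi_i$ with $3L+2\le i\le I-2$, and regard them as forms in the $k$th and $(k-1)$st blocks. For $i=I-1,I$, let $\varphi_i$ be minus the sum of the entries of the $k$th block at all spare places other than $e_i$. These last two forms are both nonnegative if and only if all spare entries of that block vanish. No form $\varphi_i$ involves the place $e_i$. Choose $\rho\in\N$ with $|\varphi_i|<2^\rho$ for all $i$ and all pairs of blocks.

Let $\Phi(X)$ be the sum of the following terms.
\begin{itemize}
\item For $3L+2\le i\le I$, $\alpha\in\Lambda\setminus\{e_i\}$ and $\delta\in\{0,1\}$, take
$$w_{i,\alpha,\delta}\,X^{(1+\delta)D+e_i-\alpha}.$$
Here $w_{i,\alpha,\delta}$ is the least nonnegative residue modulo $2^{\rho+1}$ of the coefficient in $\varphi_i$ of the entry at $\alpha$ of the $(k-\delta)$th block.
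\item For $1\le i\le L$, take $2^\rho X^{D+e_i+1-e_{2L+i}}$.
\end{itemize}
Then $\Phi$ is a polynomial with nonnegative coefficients, and $\Phi(0)=0$. Let $\beta\ge128$ be a power of two exceeding $2\Phi(1)+2^{\rho+3}$. Set $B=\beta^D$, $\mu_0=\sum_{\alpha\in\Lambda}\beta^\alpha$ and
$$\kappa_1=\beta B(B-1),\quad \kappa_2=\beta B,\quad \kappa_3=B-1,\quad
\kappa_4=\frac{\Phi(\beta)}{2^\rho},\quad \kappa_5=B-1-\mu_0.$$
These are positive integers, and $4\mid\kappa_4$. In any solution of \eqref{1.1}--\eqref{1.2} we have $q\ge P>\beta$ and $r=(q-1)(qY+C)\ge q$. This proves (i).

\smallskip
\emph{Step 3. Testing a table by one multiplication.}
Call $C\in\N$ \emph{well formed} if its expansion $\sum_nc_n\beta^n$ in base $\beta$ has $c_0=2$, $c_n\in\{0,1\}$ for $n>0$, and $c_n=0$ whenever $n\bmod D\notin\Lambda$. Put $c_n=0$ for $n<0$. The $k$th block of $C$ is $(c_{kD+\alpha})_{\alpha\in\Lambda}$. The \emph{code} of a table is the well formed number whose blocks store the records \eqref{3.1} and have zero spare entries.

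Let $C$ be well formed, let $h\ge1$, and put $P=\beta B^{h+1}$ and $T=(\kappa_4+P)C+2$. We claim that $C$ is the code of an $h$-table if and only if
\begin{equation}\label{3.4}
\text{the binary digit of $T$ of weight $\beta^n$ is $0$ whenever }n\bmod D\in\Lambda.
\end{equation}

Define integers $T_n$ by
$$\sum_{n\ge0}T_nX^n=2^{\rho+1}+\bigl(\Phi(X)+2^\rho X^{(h+1)D+1}\bigr)\sum_{n\ge0}c_nX^n.$$
We have $0\le T_n\le2\Phi(1)+2^{\rho+1}<\beta$, so the $T_n$ are the digits of $2^\rho T$ in base $\beta$. Hence the binary digit of $T$ of weight $\beta^n$ equals the binary digit of $T_n$ of weight $2^\rho$.

Let $n=(k+1)D+\tau$ with $k\ge-1$ and $\tau\in\Lambda$. By $(*)$, a term of $\Phi$ of the first kind contributes to $T_n$ only when $\tau=e_i$, and a term of the second kind only when $\tau=e_i+1$. The term $2^\rho X^{(h+1)D+1}$ contributes $2^\rho c_{(k-h)D+\tau-1}$, which vanishes unless $\tau=e_i+1$ for some $i$. Therefore, modulo $2^{\rho+1}$,
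$$T_n\equiv\begin{cases}
\varphi_i(\text{blocks $k$ and $k-1$})&\text{if $\tau=e_i$ with $3L+2\le i\le I$},\\
2^\rho(\xi''_{k,i}+\xi_{k-h,i})&\text{if $\tau=e_i+1$ with $1\le i\le L$},\\
0&\text{otherwise}.
\end{cases}$$
In the first case the digit of weight $2^\rho$ is 0 if and only if $\varphi_i\ge0$, because $|\varphi_i|<2^\rho$. In the second case it is 0 if and only if $\xi''_{k,i}=\xi_{k-h,i}$. So \eqref{3.4} says that the spare entries vanish and that \eqref{3.2} and \eqref{3.3} hold. The claim now follows from Step 1.

\smallskip
\emph{Step 4. Reading the value of a table.}
Let $C$ be the code of an $h$-table of length $n$ and value $x_0$, and let $p=1+B+\cdots+B^{h-1}$. Then
\begin{equation}\label{3.5}
C\equiv x_0\pmod p\qquad\text{and}\qquad x_0<h\le p.
\end{equation}

To see this, note that $B^h\equiv1\pmod p$. So the place $\alpha$ contributes $\beta^\alpha\sum_{i=0}^{h-1}S_iB^i$ to $C$ modulo $p$, where $S_i$ is the sum of the entries at $\alpha$ over the blocks $k\equiv i\pmod h$. This is a multiple of $p$ if the $S_i$ are all equal. They are equal for the coordinates of $\xi$, $\xi'$ and $\xi''$ by Lemma \ref{Lem2.4}(ii). They are equal for $\nu$, since $\nu_k=1$ exactly for $0\le k<n+h$, and $h\mid n$. By Lemma \ref{Lem2.4}(iii), the place $e_0=0$ contributes $2p+x_0$. This proves \eqref{3.5}.

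\smallskip
\emph{Step 5. Proof of {\rm (ii)}.}
Consider any solution of \eqref{1.1}--\eqref{1.2} in which $q$ is a power of two. A power of two which is congruent to 1 modulo $B-1$ is a power of $B$. This applies to $q$. It also applies to $(B-1)p+1$, because $P=\beta B((B-1)p+1)$ divides $q$. Thus, for some $h\ge1$,
\begin{equation}\label{3.6}
p=1+B+\cdots+B^{h-1}\qquad\text{and}\qquad P=\beta B^{h+1}.
\end{equation}
Moreover, $\mu=\mu_0J$ is the sum of all powers $\beta^n<q$ with $n\bmod D\in\Lambda$.

Put $S=C-1$ and $T=(\kappa_4+P)C+2$. By \eqref{1.2} we have $T=q+1-G\le q$. As $T\equiv2\pmod4$, we get $0\le S<T<q$. Since $\kappa_5J=q-1-\mu$,
$$qY+C=q^2(q+1-T)-q(q-1-\mu)+S+1=q^3-q^2T+q(\mu+1)+S+1.$$
So Lemma \ref{Lem2.2} applies to $r$. Its two conditions on $S$ say that $C$ is well formed, and $T\perp\mu$ is \eqref{3.4}. By Step 3,
\begin{equation}\label{3.7}
q^3\mid\Cat_r\iff C\text{ is the code of an $h$-table}.
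\end{equation}

Suppose that $q^3\mid\Cat_r$. Then $r$ is even by Lemma \ref{Lem2.2}. Let $x_0\in\mathcal A$ be the value of the table coded by $C$. By \eqref{1.1} we have $x<p$ and $C\equiv x\pmod p$, so \eqref{3.5} gives $x=x_0\in\mathcal A$.

Conversely, let $x\in\mathcal A$, and let $C$ be the code of an $h$-table of value $x$. Define $p$ and $P$ by \eqref{3.6}. By \eqref{3.5} and $C\ge B^h>x$, the numbers $a=p-x$ and $b=(C-x)/p$ are positive integers. Take for $q$ a power of $B$ exceeding $(\kappa_4+P)C+1$. Then \eqref{1.1}--\eqref{1.2} determine positive integers $l,J,G,Y,r$, where $Y>0$ because $\kappa_5J<q$. Finally, $q^3\mid\Cat_r$ by \eqref{3.7}.
\end{proof}

\section{Lucas sequences and Catalan numbers}

For $A\in\Z$, define $u_n(A)$ by $u_0=0$, $u_1=1$ and $u_{n+1}=Au_n-u_{n-1}$. Each $u_n(A)$ is a polynomial in $A$ with integer coefficients, and $u_n(-A)=(-1)^{n-1}u_n(A)$. We begin with two lemmas which collect known facts.

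\begin{lemma}\label{Lem4.1}
Let $t$ be a positive integer, and write $u_n=u_n(t+2)$.

{\rm (i)} For $n\in\N$ we have $(t+1)^n\le u_{n+1}\le(t+2)^n$ and $u_{n+1}-u_n\ge t^n$.

{\rm (ii)} For $n\in\N$ we have $u_n\equiv n\pmod t$ and $2u_{n+1}-u_n\equiv2^{n+1}\pmod{2t-1}$.

{\rm (iii)} Positive integers $y,e$ satisfy $e^2=ty(y+e)+1$ if and only if $y=u_n$ and $y+e=u_{n+1}$ for some $n\ge1$.
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow by induction. With $z=y+e$, the equation in (iii) reads $z^2-(t+2)yz+y^2=1$. It holds for $(y,z)=(0,1)$, and it is invariant under the invertible map $(y,z)\mapsto((t+2)y-z,y)$. So it holds for all pairs $(u_n,u_{n+1})$. For a solution with $0<y<z$ we have
$$0\le(t+2)y-z=\frac{y^2-1}z<y.$$
Hence repeated application of the map leads to $(0,1)$, which proves the converse.
\end{proof}

Define integers $\chi_n,\psi_n$ for $n\in\Z$ by $\chi_n+\psi_n\sqrt8=(3+\sqrt8)^n$. Then $\psi_{-n}=-\psi_n$, and $\psi_n=u_n(6)$ for $n\ge0$. In particular, $5^{n-1}\le\psi_n\le6^{n-1}$ for $n\ge1$.

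\begin{lemma}[See {\cite[Section 2]{D73}}]\label{Lem4.2}
The solutions of $X^2-8Y^2=1$ in positive integers are the pairs $(\chi_n,\psi_n)$ with $n\ge1$. For $k,n\ge1$ we have
$$\psi_k^2\mid\psi_{k\psi_k},\qquad\text{and}\qquad\psi_k^2\mid\psi_n\ \Longrightarrow\ \psi_k\mid n.$$
\end{lemma}

We also need the identities $\psi_{2n}=2\chi_n\psi_n$ and $\chi_{2n}=2\chi_n^2-1$. For $n\ge1$ and $k\in\Z$ they give
\begin{equation}\label{4.1}
8\psi_n\mid\psi_{8n}\qquad\text{and}\qquad\psi_{k+2n}\equiv-\psi_k\pmod{\chi_n}.
\end{equation}

\begin{lemma}\label{Lem4.3}
Let $N$ and $c$ be positive integers, and consider the system
\begin{equation}\label{4.2}
\begin{gathered}
R=ic^2,\quad R^2+8=8f^2,\quad d^2=R^2U(U+d)+1,\\
U=N+jc,\quad U+c=of
\end{gathered}
\end{equation}
in positive integers $i,R,f,d,U,j,o$.

{\rm (i)} If $c>8N$ and \eqref{4.2} is solvable, then $c=\psi_N$.

{\rm (ii)} If $N$ is even and $c=\psi_N$, then \eqref{4.2} is solvable.
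\end{lemma}

\begin{proof}
(i) From $R^2=8(f^2-1)$ we see in turn that $4\mid R$, that $f$ is odd, and that $8\mid R$. So $f=\chi_n$ and $R=8\psi_n$ for some $n\ge1$. Since $c>8$, we have $\psi_n\ge c^2/8>c$.

By Lemma \ref{Lem4.1}(iii), $U=u_s(R^2+2)$ for some $s\ge1$. As $c\mid R$ and $R^2+2\equiv-6\pmod f$, we obtain
$$N\equiv U\equiv s\pmod c\qquad\text{and}\qquad -c\equiv U\equiv(-1)^{s-1}\psi_s\pmod f.$$
Choose $k$ with $0\le k\le n$ and $s\equiv\pm k\pmod{2n}$. By \eqref{4.1}, $c$ is congruent to $\psi_k$ or $-\psi_k$ modulo $f$. But $0<c+\psi_k<2\psi_n<f$, and hence $c=\psi_k$. As $c>8$, we have $k\ge3$ and $c\ge5^{k-1}>8k$.

Now $\psi_k^2$ divides $8\psi_n$, which divides $\psi_{8n}$. So $c\mid8n$ by Lemma \ref{Lem4.2}. Therefore $4N\equiv4s\equiv\pm4k\pmod c$. Since $4N+4k<c$, this forces $k=N$.

(ii) Take $n=Nc$, $f=\chi_n$ and $R=8\psi_n$. Then $c^2\mid R$ by Lemma \ref{Lem4.2}. Put $U=u_N(R^2+2)$ and $d=u_{N+1}(R^2+2)-U$. As $N\ge2$, we have $U>N$. As above, $U\equiv N\pmod c$ and $U\equiv(-1)^{N-1}\psi_N=-c\pmod f$. So $i,j,o$ exist and are positive.
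\end{proof}

\begin{remark}
The use of two congruences to identify an index is due to Matiyasevich \cite{M70}. In Lemma \ref{Lem4.3} no Pell equation is imposed on $c$, since being a small residue modulo $f$ already makes $c$ a term of the sequence. The second congruence in Lemma \ref{Lem4.1}(ii) is a form of a congruence of J. Robinson \cite{R52}.
\end{remark}

The next lemma explains the equations \eqref{1.6}.

\begin{lemma}\label{Lem4.5}
Let $r\ge5$ and $t\ge4^{r+3}$ be integers, and put $y=u_r(t+2)$ and $z=u_{r+1}(t+2)$. Then there is an integer $m_0$ with
$$0<m_0<tz\qquad\text{and}\qquad m_0\equiv\Cat_r\pmod t,$$
such that the integers $m$ satisfying
\begin{equation}\label{4.3}
0<t^2zy-m(tz-m)<tz
\end{equation}
are exactly $m_0$ and $tz-m_0$.
\end{lemma}

\begin{proof}
Put $n=r+1$, $u_k=u_k(t+2)$ and $a_k=\Cat_{k-1}$. The ratio $a_{k+1}/a_k=(4k-2)/(k+1)$ lies in $[1,4)$, and is at least 3 for $k\ge5$. Also $42\le a_n\le4^r$. We shall show that
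$$m_0=t\sum_{k=1}^na_ku_{n-k}+a_n$$
has the required properties. It is positive and congruent to $\Cat_r$ modulo $t$.

Let $\omega\in(0,1)$ satisfy $\omega+\omega^{-1}=t+2$, and put $\eta=(1-\omega)/(1+\omega)$. Then $\omega<1/t\le4^{-r-3}$ and $1-2\omega\le\eta\le1$. From $u_k=(\omega^{-k}-\omega^k)/(\omega^{-1}-\omega)$ we get
\begin{equation}\label{4.4}
tu_k=\eta(\omega^{-k}-\omega^k)\qquad\text{and}\qquad y=\omega z-\omega^n.
\end{equation}
The function
$$\Gamma(X)=\frac{1-\sqrt{1-4X}}2=\sum_{k\ge1}a_kX^k$$
satisfies $\Gamma-\Gamma^2=X$, and $0\le\Gamma'\le2$ on $[0,\omega]$. Hence
$$\phi(m):=t^2zy-m(tz-m)=(\zeta-m)(\zeta'-m),$$
where $\zeta=tz\,\Gamma(y/z)\le2\omega tz$ and $\zeta'=tz-\zeta$.

By \eqref{4.4} we have $0\le tz\,\Gamma(\omega)-\zeta\le2t\omega^n\le2\omega^{n-1}$ and
$$tz\,\Gamma(\omega)-t\sum_{k=1}^na_ku_{n-k}=\eta\sum_{k\ge1}a_k\omega^{|k-n|}-\eta\,\omega^n\Gamma(\omega).$$
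Consequently
$$\delta:=\zeta-m_0=\eta\sum_{k\ge1}a_k\omega^{|k-n|}-a_n-\varepsilon
\qquad\text{with }0\le\varepsilon\le3\omega^{n-1}\le\omega.$$
Since $a_{n+1}\ge3a_n$ and $a_k\le4^{|k-n|}a_n$,
$$a_n(1+3\omega)\le\sum_{k\ge1}a_k\omega^{|k-n|}\le a_n\frac{1+4\omega}{1-4\omega}\le a_n(1+9\omega).$$
Thus
$$8\omega<a_n(\omega-6\omega^2)-\omega\le\delta\le9\omega a_n<1.$$

It follows that $m_0=\lfloor\zeta\rfloor<tz$, and that $\phi(m_0)=\delta(\zeta'-m_0)$ lies strictly between 0 and $tz$. For $m\le m_0-1$ we have
$$\phi(m)\ge(1+\delta)(\zeta'-\zeta)\ge(1+8\omega)(1-4\omega)tz>tz.$$
For integers $m$ with $m_0<m\le tz/2$ we have $\zeta<m<\zeta'$, and so $\phi(m)<0$. The symmetry $\phi(m)=\phi(tz-m)$ finishes the proof.
\end{proof}

We can now treat the remaining 41 operations.

\begin{theorem}\label{Th4.6}
Let $q$ and $r$ be integers with $r\ge q\ge128$.

{\rm (i)} If \eqref{1.3}--\eqref{1.8} is solvable in positive integers, then $q$ is a power of two and $q^3\mid\Cat_r$.

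{\rm (ii)} If $q$ is a power of two, $q^3\mid\Cat_r$ and $r$ is even, then \eqref{1.3}--\eqref{1.8} is solvable in positive integers.
\end{theorem}

\begin{proof}
(i) By \eqref{1.3} we have $t\ge128N>r$. By \eqref{1.4} and Lemma \ref{Lem4.1}, there is an index $\pi\ge1$ with
$$y=u_\pi(t+2),\qquad z=u_{\pi+1}(t+2)\qquad\text{and}\qquad\pi\equiv r\pmod t.$$
Hence $\pi\ge r$, and \eqref{1.7} gives
$$c^2>e=z-y\ge t^\pi\ge t^2.$$
So $c>8N$, and $c=\psi_N$ by Lemma \ref{Lem4.3}(i).

We now use the two inequalities $c<e<c^2$. The upper one gives $t^\pi<c^2<36^N$. Therefore $\pi<N<t$, and so $\pi=r$. The lower one then gives
$$(t+2)^r\ge z>e>c\ge5^{N-1}\ge5^{r(r-1)}.$$
Thus $t+2>5^{r-1}$, and hence $t\ge4^{r+3}$ because $r\ge128$.

By \eqref{1.5} and Lemma \ref{Lem4.1}(ii),
$$W\equiv z+e=2z-y\equiv2^{r+1}\pmod{2t-1}.$$
Both $W$ and $2^{r+1}$ lie between 1 and $t$, so $W=2^{r+1}$. Its divisor $q$ is therefore a power of two. As $q^3\le r^3\le2^r$, we have $q^3\mid W$, and hence $q^3\mid t$.

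Finally, \eqref{1.6} implies \eqref{4.3}. By Lemma \ref{Lem4.5}, $m\equiv\pm\Cat_r\pmod t$. Since $q^3$ divides both $m$ and $t$, it divides $\Cat_r$.

(ii) Put $N=r^2$, $W=2^{r+1}$, $w=W/q$, $v=8^r$ and $t=NWv=2r^2\cdot16^r$. Then $q^3\mid t$, and $16^r<t<t+2<20^r$ because $r\ge128$. Let
$$y=u_r(t+2),\qquad z=u_{r+1}(t+2),\qquad e=z-y,\qquad M=2t-1.$$
Since $y>r$ and $z+e>W$, Lemma \ref{Lem4.1} provides positive integers $k$ and $g$ satisfying \eqref{1.4} and \eqref{1.5}.

Let $m$ be the number $m_0$ of Lemma \ref{Lem4.5}. It is a positive multiple of $q^3$, it is smaller than $tz$, and it satisfies \eqref{4.3}. So \eqref{1.6} holds with positive integers $s,m',n,n'$.

Put $c=\psi_N$. Then
$$c<16^N<t^r\le e<(t+2)^r<20^N\le25^{N-1}\le c^2,$$
so $c'=e-c$ and $e'=c^2-e$ are positive. As $N$ is even, Lemma \ref{Lem4.3}(ii) supplies the remaining unknowns.
\end{proof}

\section{Proofs of Theorem \ref{Th1.1} and its corollaries}

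\begin{proof}[Proof of Theorem \ref{Th1.1}]
Choose $\kappa_1,\ldots,\kappa_5$ as in Theorem \ref{Th3.1}. The systems \eqref{1.1}--\eqref{1.2} and \eqref{1.3}--\eqref{1.8} have only the unknowns $q$ and $r$ in common, and the first system implies $r\ge q\ge128$.

If the whole system is solvable, then by Theorem \ref{Th4.6}(i) the number $q$ is a power of two and $q^3\mid\Cat_r$. So $x\in\mathcal A$ by Theorem \ref{Th3.1}(ii).

If $x\in\mathcal A$, then Theorem \ref{Th3.1}(ii) gives a solution of \eqref{1.1}--\eqref{1.2} in which $q$ is a power of two, $q^3\mid\Cat_r$ and $r$ is even. By Theorem \ref{Th4.6}(ii) it extends to a solution of the whole system. The operations were counted in Section 1.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor1.2}]
(i) The primes form an r.e.\ set, and so do the G\"odel numbers of the theorems of an axiomatizable theory.

(ii) Delete the equations $p=x+a$ and $C=x+bp$, which account for three operations. The remaining system has 55 operations and does not involve $x$. It is solvable if $\mathcal A\ne\emptyset$.

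Conversely, the deleted equations were not used in deriving Theorem \ref{Th3.1}(i) or \eqref{3.7}. So, by Theorem \ref{Th4.6}(i), in any solution $C$ is the code of a table, whose value lies in $\mathcal A$. Thus the system is solvable if and only if $\mathcal A\ne\emptyset$, and this cannot be decided from a program recognizing $\mathcal A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor1.3}]
Introduce an unknown $E$ for $qY+C$. Regard
$$q=Pl,\quad r=\kappa_3JE,\quad N=r^2,\quad W=qw,\quad t=NWv,\quad m=q^3s,\quad R=ic^2$$
as abbreviations for monomials, and eliminate $Y$, $M$ and $m'$. No positivity condition is lost. Indeed, $qG-\kappa_5J>0$ since $\kappa_5J<q$; clearly $2t-1>0$; and $m(tz-m)=t^2zy-n>0$ since $n<tz$.

The system now consists of the five equations
\begin{gather*}
\kappa_4C+PC+G=\kappa_3J,\qquad E+\kappa_5qJ=q^2G+C,\qquad mtz+n=m^2+t^2zy,\\
d^2=R^2U^2+R^2Ud+1,\qquad z+e+g=W+2gt,
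\end{gather*}
which have 21 terms together, and of 13 equations with three terms each. Of the latter, four come from \eqref{1.1}, three from \eqref{1.4}, one from \eqref{1.6}, three from \eqref{1.7} and two from \eqref{1.8}. So there are 60 terms in all.

Two equations $F_1=0$ and $F_2=0$ in positive integers can be merged without increasing the total number of terms. Let $\Pi$ be the product of all the variables, including $x$, and let $K$ be an integer exceeding the sum of the absolute values of the coefficients of $F_1$. At positive integers we have $|F_1|<K\Pi^{\deg F_1}$, and hence
$$F_1=F_2=0\iff F_1+K\Pi^{\deg F_1}F_2=0.$$
Merging the 18 equations one after another gives the required polynomial. The last assertion follows on taking $\mathcal A$ nonrecursive.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B26} Bacik P, Nieuwveld J, Ouaknine J, Vahanwala M, Venkatesh M, Wieser E R. On variable-bounded non-linear expansions of Presburger arithmetic. arXiv:2605.16985, 2026

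\bibitem{D73} Davis M. Hilbert's tenth problem is unsolvable. Amer. Math. Monthly, 1973, 80: 233--269

\bibitem{DPR} Davis M, Putnam H, Robinson J. The decision problem for exponential diophantine equations. Ann. of Math., 1961, 74: 425--436

\bibitem{J82} Jones J P. Universal Diophantine equation. J. Symbolic Logic, 1982, 47: 549--571

\bibitem{JM} Jones J P, Matiyasevich Yu. Register machine proof of the theorem on exponential Diophantine representation of enumerable sets. J. Symbolic Logic, 1984, 49: 818--829

\bibitem{JSWW} Jones J P, Sato D, Wada H, Wiens D. Diophantine representation of the set of prime numbers. Amer. Math. Monthly, 1976, 83: 449--464

\bibitem{M70} Matiyasevich Yu. Enumerable sets are diophantine. Dokl. Akad. Nauk SSSR, 1970, 191: 279--282

\bibitem{MR} Matiyasevich Yu, Robinson J. Reduction of an arbitrary diophantine equation to one in 13 unknowns. Acta Arith., 1975, 27: 521--553

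\bibitem{Re} Reshetnikov V. ProveIt. Online repository, unrefereed (cited from memory)

\bibitem{R52} Robinson J. Existential definability in arithmetic. Trans. Amer. Math. Soc., 1952, 72: 437--449

\bibitem{S21} Sun Z-W. Further results on Hilbert's Tenth Problem. Sci. China Math., 2021, 64: 281--306

\end{thebibliography}
\end{document}
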